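\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}\newcommand{\bb}{\mathbf b}
\newcommand{\Lc}{\mathcal L}\newcommand{\Gc}{\mathcal G}
\newcommand{\Tc}{\mathcal T}\newcommand{\Nc}{\mathcal N}
\newcommand{\Uc}{\mathcal U}\newcommand{\Rc}{\mathcal R}
\newcommand{\Fc}{\mathcal F}\newcommand{\Ac}{\mathcal A}
\newcommand{\eps}{\epsilon}\newcommand{\vs}{\varsigma}
\renewcommand{\Im}{\operatorname{Im}}\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}\newcommand{\sgn}{\operatorname{sign}}
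\newcommand{\cc}{\mathrm{c.c.}}

\begin{document}
\title{Nonlinear stability and instability of two-site breathers\\
in weakly coupled Klein--Gordon lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the spectrally stable two-site breathers of a weakly coupled
Klein--Gordon lattice. Such a breather has an internal mode of frequency
$\Omega$. Let $m_*$ be the integer of least modulus for which $m_*\Omega$ lies
in the phonon band modulo the frequency of the breather. Under a Fermi golden
rule condition, we prove that the breather is asymptotically stable in the
energy space if $m_*>0$ and orbitally unstable if $m_*<0$. For a generic
on-site potential the condition holds for all small couplings except countably
many. Each alternative occurs on infinitely many intervals of couplings
accumulating at zero, so Krein signatures do not determine nonlinear stability.
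The anharmonic part of the potential has to vanish to order $4$ in dimension
$d\ge3$, and to order $8$ in dimension one.
\end{abstract}

\section{Introduction}

We are concerned with the lattice whose Hamiltonian is
\begin{equation}\label{H}
H=\sum_{k\in\Z^d}\Big[\frac{p_k^2+q_k^2}2+V(q_k)\Big]
+\frac\eps2\sum_{\{k,l\}:\,|k-l|=1}(q_k-q_l)^2 .
\end{equation}
Here $\eps>0$ is small and $V$ is analytic, with
\begin{equation}\label{r}
V(q)=O(q^r),\qquad r=8\ \text{ if }d=1,\qquad r=4\ \text{ if }d\ge3 .
\end{equation}
MacKay and Aubry \cite{MA94} showed that nonresonant periodic motions of
finitely many uncoupled oscillators continue to exponentially localized periodic
solutions, called breathers. A breather with one excited site is stable for
exponentially long times \cite{Bam96}, and for $d=1$ it is asymptotically stable
\cite{Bam13}.

When two neighbouring sites are excited, the linear theory is well understood.
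The breather is spectrally stable if the two oscillators are in phase and the
potential is hard, or if they are in anti-phase and the potential is soft
\cite{Aub97,ACSA03,KK09,PS12}. Their relative phase then oscillates with a
frequency $\Omega$ of order $\sqrt\eps$. This is the internal mode.

Cuevas-Maraver, Kevrekidis and Pelinovsky \cite{CKP16} asked whether these
breathers are stable for the nonlinear dynamics. They studied, by formal
expansions and numerically, the case in which $2\Omega$ resonates with the
phonons. They predicted stability when the internal mode and the arc of phonon
multipliers in the same half of the unit circle have equal Krein signatures, and
instability otherwise. For a hard potential and a breather of period $T$, this
means stability if $T<\pi$ and instability if $\pi<T<2\pi$. To our knowledge
neither behaviour has been proved for a two-site breather of \eqref{H}.
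(For results on finite time scales at small amplitude see \cite{PPP19}.)

Here we answer the question for generic $V$ and small $\eps$. Let $\omega$ be the
frequency of the breather and $B$ the phonon band. Let $m_*$ be the integer of
least modulus such that $m_*\Omega\in B+\omega\Z$. The breather is asymptotically
stable if $m_*>0$ and unstable if $m_*<0$. When $|m_*\Omega|<\omega/2$ this
agrees with the prediction of \cite{CKP16}. However, $B$ has width $O(\eps)$,
while the multiples of $\Omega$ advance by steps of order $\sqrt\eps$ and may
jump over it. As a consequence, at a fixed period, stability and instability
alternate infinitely often as $\eps\to0$.

\medskip
The proof has two main steps. First we construct a four-dimensional symplectic
manifold which contains the breathers and is invariant up to order $|m_*|$ in the
amplitude of the internal mode, and we put the Hamiltonian on it in Birkhoff
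normal form. This is a time-periodic version of the refined profile of Cuccagna
and Maeda \cite{CM21}. Then we use dispersion to show that the action of the
internal mode is, up to controlled errors, monotone in time. As in \cite{Bam13},
we compare the linearized dynamics with a harmonic lattice in which the excited
sites are clamped, and use that the difference is much smaller than $\eps$.

The mechanism behind the monotonicity is the nonlinear Fermi golden rule
\cite{Sig93,BP95,SW99}. It was treated at arbitrary order in \cite{BC11}, and was
shown to destabilize excited states in \cite{Cuc09} and, on the lattice, in
\cite{Mae19}. Those works deal with small solutions or with standing waves. In
our case no symmetry removes the time dependence, and $|m_*|\to\infty$ as
$\eps\to0$, so we cannot compute the Fermi coefficient. We prove that it is
generically nonzero by varying the highest derivative of $V$ on which it depends,
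an idea also used in \cite{BC11}. The variation is concentrated at a turning
point of the excited oscillators.

The result has three limitations. We do not treat $d=2$. Condition \eqref{r}
excludes the Morse and quartic chains simulated in \cite{CKP16}. Finally, the
Fermi condition is verified for generic potentials, and not for any particular
one.

Section \ref{s.main} contains the statements. The breather and the normal form
are constructed in Section \ref{s.nf}, the dynamics is studied in Section
\ref{s.disp}, and genericity is proved in Section \ref{s.gen}. The estimates for
the clamped lattice are proved in Appendix \ref{app}.

\section{Statement of the main results}\label{s.main}

Put $U(q)=q^2/2+V(q)$, so that the equations of motion are
$\ddot q_k+U'(q_k)=\eps(\Delta q)_k$. We write $u=(q,p)$ and
$\sigma(u,u')=\sum_k(q_kp'_k-p_kq'_k)$, extended bilinearly to complex sequences.
Hamiltonian vector fields are defined by $\sigma(X_H,\cdot)=dH$.

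The energy space is $\ell^2$. We denote by $\ell^2_s$ the space with norm
$\|(1+|k|)^su\|_{\ell^2}$, and we fix $\ell^\pm:=\ell^2_{\pm(d+4)}$, with norms
$\|\cdot\|_\pm$. A sequence is \emph{localized} if it belongs to every
$\ell^2_s$. A function of finitely many variables is localized if it is smooth
with values in every $\ell^2_s$. The mean over $\theta\in\T:=\R/2\pi\Z$ is denoted
by $\langle\cdot\rangle$, and $a\lesssim b$ means $a\le Cb$.

The two excited sites are $0$ and $e_1=(1,0,\dots,0)$. They form the \emph{core},
and the other sites form the \emph{exterior}. The corresponding parts of $u$ are
$u^c$ and $u^e$. The reflection $k\mapsto\tilde k=(1-k_1,k_2,\dots,k_d)$ exchanges
the two core sites. Let $D$ be $-\Delta$ on the exterior, with Dirichlet
conditions on the core, and put
\[
A(q,p):=(p,-(1+\eps D)q),\qquad B:=[1,\sqrt{1+4d\eps}\,].
\]
The numbers $\sqrt{1+4j\eps}$, $0\le j\le d$, are called \emph{thresholds}.

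Fix a potential $V_0$ and a periodic solution $q_*(t)$ of
$\ddot q+q+V_0'(q)=0$ which oscillates around $0$ and has its maximum at $t=0$. Let
$E$ be its energy, $T=T(E)=2\pi/\omega$ its period, and $T'=dT/dE$. We assume
\begin{equation}\label{hyp}
T'\ne0,\qquad \frac2\omega\notin\Z,\qquad\int_0^T\dot q_*(t)e^{it}\,dt\neq0 .
\end{equation}

\begin{remark}
In a non-isochronous well, \eqref{hyp} excludes only a discrete set of energies.
Indeed, $T$ and the integral are analytic in $E>0$, and the integral is nonzero
for small oscillations. If $T<2\pi$ the last condition is automatic, since the
integral equals $ie^{iT/2}\int_{-T/2}^{T/2}\dot q_*(T/2+t)\sin t\,dt$ and this
integrand is nonnegative. Thus $V_0=q^r$, with any $\omega>1$, $\omega\ne2$, is an
example.
\end{remark}

We let $V$ vary in the real Banach space of the functions which are bounded and
holomorphic in a fixed bounded complex neighbourhood of the range of $q_*$, are
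real on the real axis, and satisfy \eqref{r}. The frequency $\omega$ is kept
fixed. For $V$ near $V_0$ there is a nearby solution with this frequency, still
denoted by $q_*$, and it satisfies \eqref{hyp}. Put $\vartheta=0$ if $T'<0$ (hard
case) and $\vartheta=\pi$ if $T'>0$ (soft case). Define
\[
b^0_0(\theta)=q_*(\theta/\omega),\qquad b^0_{e_1}(\theta)=b^0_0(\theta+\vartheta),
\qquad b^0_k=0\ \text{ otherwise}.
\]
From now on $V\in\Uc$ and $0<\eps<\eps_*$, where the neighbourhood $\Uc$ of $V_0$
and $\eps_*>0$ are sufficiently small. The next proposition is essentially known
\cite{MA94,PS12,CKP16}. We include a proof because we need some of its details.

\begin{proposition}\label{p.br}
For $\omega'$ near $\omega$ there is a solution $q=b(\omega't;\omega')$ of
\eqref{H}, with $b$ even and $2\pi$-periodic in $\theta$ and exponentially
decaying in $k$, such that $b(\cdot\,;\omega)=b^0+O(\eps)$. The equation
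linearized at $b(\omega t;\omega)$ has a solution $e^{i\Omega t}v(\omega t)$, with
$v$ periodic and localized, $i\sigma(v,\bar v)=1$, and
\begin{equation}\label{Om}
\Omega^2=\frac{2\eps}{T^2}\Big|T'\int_0^T\dot q_*(t)\,
\dot q_*(t+\vartheta/\omega)\,dt\Big|+O(\eps^2),\qquad \sgn\Omega=-\sgn T'.
\end{equation}
\end{proposition}

The coefficient of $\eps$ in \eqref{Om} is positive, and the sign of $\Omega$ is
the Krein signature of the internal mode. We write
$\bb=(b,\omega'\partial_\theta b)$ for the phase point, and omit $\omega'$ when it
equals $\omega$. The orbit of $\bb$ is denoted by $\gamma$.

Let $m_*$ be the integer of least modulus, if there is one, such that
\[
m_*\Omega\in B+\omega\Z .
\]
It is unique because $B$ and $-B$ are disjoint modulo $\omega$, by \eqref{hyp}. Put
$m=|m_*|$ and $\vs=\sgn m_*$. There is a unique $n\in\Z$ such that
\begin{equation}\label{kappa}
\kappa:=m\Omega+n\omega\in\vs B .
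\end{equation}
Since $m\gtrsim\eps^{-1/2}$, we may assume $m\ge3$. Moreover
\begin{equation}\label{nonres}
j\Omega\notin\omega\Z\qquad\text{for }1\le j\le2m .
\end{equation}
Otherwise $m_*-\vs j$ would be another resonant integer of modulus at most $m$.

To state the Fermi condition, put $y_0=b$ and let $y_1$ be the $q$-component of
$v$. For $2\le j\le m$ consider the equations
\begin{equation}\label{hier}
L_jy_j:=\big[(\omega\partial_\theta+ij\Omega)^2+U''(b)-\eps\Delta\big]y_j=P_j ,
\end{equation}
where $P_j$ is the coefficient of $z^j$ in
$-V'(y_0+zy_1+\dots+z^{j-1}y_{j-1})$. By Lemma \ref{l.hom} below, for $j<m$ there is
a unique localized periodic solution $y_j$.

\begin{definition}
The pair $(V,\eps)$ is \emph{regular} if $m_*$ exists, $|\kappa|$ is not a
threshold, and $L_my=P_m$ has no localized periodic solution.
\end{definition}

\begin{theorem}\label{t.main}
Let $(V,\eps)$ be regular. Then the following holds, with positive constants
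$c,C$ depending on $(V,\eps)$.
\begin{itemize}
\item[i)] If $m_*>0$, the breather is asymptotically stable. Precisely, let
$\mu:=\dist_{\ell^2}(u(0),\gamma)\le c$. Then the solution exists and satisfies
$\dist_{\ell^2}(u(t),\gamma)\le C\mu$ for all $t\ge0$. There are a frequency
$\omega_+$, an exterior datum $\xi_+$ and a phase $\theta(t)$, with
$|\omega_+-\omega|+\|\xi_+\|_{\ell^2}\le C\mu$ and $\dot\theta\to\omega_+$, such that
\[
\lim_{t\to+\infty}\big\|u(t)-\bb(\theta(t);\omega_+)-e^{tA}\xi_+\big\|_{\ell^2}=0 .
\]
In particular $u(t)-\bb(\theta(t);\omega_+)\to0$ in $\ell^\infty$.
\item[ii)] If $m_*<0$, the breather is orbitally unstable. Precisely, for every
small $\mu>0$ there is a solution with $\dist_{\ell^2}(u(0),\gamma)\le\mu$ and
$\dist_{\ell^2}(u(t),\gamma)\ge c$ at some time $0<t\le C\mu^{-2(m-1)}$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t.gen}
\begin{itemize}
\item[i)] For $V$ in a residual subset of $\Uc$, the pair $(V,\eps)$ is regular for
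all but countably many $\eps\in(0,\eps_*)$.
\item[ii)] For every $V\in\Uc$ there are two sequences of open intervals of
couplings, both accumulating at $0$, such that $m_*>0$ on the first and $m_*<0$ on
the second.
\end{itemize}
\end{theorem}

\section{The breather and its normal form}\label{s.nf}

\subsection{Statement}

Below, $O(|z|^j)$ denotes a smooth function vanishing to order $j$ at $z=0$. When it
takes values in the phase space, it is also localized.

\begin{theorem}\label{t.nf}
Assume that $m_*$ exists. There is a real localized embedding $\Phi(\theta,I,z)$,
defined for $\theta\in\T$, $I$ near some $I_0$ and small $z\in\C$, with the
following properties.
\begin{itemize}
\item[i)] $\Phi^*\sigma=d\theta\wedge dI-i\,dz\wedge d\bar z$. Moreover
$\Phi(\theta,I,0)=\bb(\theta;\omega(I))$, where $\omega(I)$ is a local
diffeomorphism with $\omega(I_0)=\omega$, and $\partial_z\Phi(\theta,I_0,0)=v(\theta)$.
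\item[ii)] With $J:=|z|^2$,
\[
h:=H\circ\Phi=h_0(I,J)+O(|z|^{2m+1}),\quad
\partial_Ih_0(I,0)=\omega(I),\quad\partial_Jh_0(I_0,0)=\Omega .
\]
\item[iii)] The remainder $R:=X_H\circ\Phi-d\Phi\,X_h$ is $\sigma$-orthogonal to the
range of $d\Phi$, and
\[
R=z^mf(\theta,I)+\bar z^m\bar f(\theta,I)+O(|z|^{m+1}) .
\]
\end{itemize}
\end{theorem}

\subsection{The linearized equations}\label{ss.lin}

\begin{proof}[Proof of Proposition \ref{p.br}]
At $\eps=0$ the operator $\omega^2\partial_\theta^2+U''(b^0_k)$ is invertible on even
periodic functions. On the core this follows from $T'\ne0$, and on the exterior from
$1/\omega\notin\Z$. The implicit function theorem, in the space with weight $e^{|k|}$,
gives $b$. It is analytic in $(V,\eps,\omega')$, and $b-b^0=O(\eps)$ in that space. By
uniqueness, $b$ is fixed by the involution
$(\Rc y)_k(\theta):=y_{\tilde k}(\theta+\vartheta)$.

Put $\Ac(\theta):=dX_H(\bb(\theta))$ and consider the monodromy operator, based at
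$\theta$, in the same weighted space. At $\eps=0$ it is unipotent on the core and has
the eigenvalues $e^{\pm iT}\ne1$ on the exterior. So its Riesz projection around $1$
has rank four and is $O(\eps)$-close to the projection on the core. Its range
$\Tc(\theta)$ is an invariant symplectic bundle. It is a graph over the core
coordinates, with slope $O(\eps)$.

Write $q_i(t)=b^0_i(\omega t)$ for a core site $i$, and let $i'$ be the other one. In
the core coordinates, the linearized equation on $\Tc$ is
\[
\ddot y_i+\big(U''(q_i)+Q_i\big)y_i=\eps y_{i'}+O(\eps^2),\qquad
Q_i:=U''(b_i)-U''(q_i)+2d\eps .
\]
At $\eps=0$ use on each site the solutions $\dot q_i$ and $\partial_Eq_i$ as a basis.
Their Wronskian is $1$, and the monodromy matrix is
$\left(\begin{smallmatrix}1&-T'\\0&1\end{smallmatrix}\right)$. By variation of
constants, the trace of the perturbed monodromy on $\Tc$ is
$4+T'\sum_i\int_0^TQ_i\dot q_i^2\,dt+O(\eps^2)$. The time derivative of the breather
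solves the linearized equation. Pairing that equation with $\dot q_i$ gives
$\int Q_i\dot q_i^2=\eps\int\dot q_0\dot q_{e_1}+O(\eps^2)$. So the trace is
\[
4+2\eps T'\int_0^T\dot q_0\dot q_{e_1}\,dt+O(\eps^2).
\]
The coefficient of $\eps$ is negative. In the soft case this is because
$\dot q_*(t)$ and $\dot q_*(t+T/2)$ have opposite signs.

The plane spanned by $\partial_\theta\bb$ and $\partial_{\omega'}\bb$ lies in $\Tc$. It is
symplectic and invariant, with the double eigenvalue $1$. On its $\sigma$-complement in
$\Tc$ the eigenvalues are therefore $e^{\pm i\Omega T}$, with $\Omega^2$ as in
\eqref{Om}. In the above bases this complement is $O(\eps)$-close to the plane of the
pairs $(w,-w)$, and the monodromy on it is
$\left(\begin{smallmatrix}1&-T'\\0&1\end{smallmatrix}\right)+O(\eps)$. For an elliptic
matrix with upper right entry $\beta$, an eigenvector $v$ with eigenvalue $e^{i\chi}$
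has $\sgn i\sigma(v,\bar v)=\sgn(\beta\sin\chi)$. This gives the sign in \eqref{Om}.
\end{proof}

We record three consequences of the proof.

First, the plane spanned by $\Re v$ and $\Im v$ projects isomorphically on the
coordinates $(q_0,p_0)$. Hence $(y_1)_0(0)\neq0$, and we fix the phase of $v$ by making
this number positive. Since the eigenvalue $e^{i\Omega T}$ is simple in $\Tc$, we have
$\Rc v=\pm v$.

Second, put
\[
\Lc_\nu:=\omega\partial_\theta+i\nu-\Ac(\theta).
\]
On sections of $\Tc$, in the frame
$\partial_\theta\bb,\partial_{\omega'}\bb,v,\bar v$, this operator has constant
coefficients. It is invertible there when $\nu\notin\{0,\pm\Omega\}+\omega\Z$.

Third, let $\Nc(\theta)$ be the $\sigma$-complement of $\Tc(\theta)$ in $\ell^-$. It is
invariant, and it is a graph $\eta^c=K(\theta)\eta^e$, where $K$ has an exponentially
decaying kernel of size $O(\eps)$. So a section of $\Nc$ is determined by its exterior
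part, on which $\Lc_\nu$ acts as $\omega\partial_\theta+i\nu-A-M(\theta)$. Here
\[
M\eta^e:=\big(0,\ \eps\,\mathsf Cq^c-V''(b)q^e\big),\qquad
\eta=(q,p)\in\Nc ,
\]
and $\mathsf C$ is the adjacency matrix from the core to the exterior. The operator $M$
maps $\ell^-$ into every $\ell^2_s$, and
\begin{equation}\label{M}
\|M\|_{\ell^-\to\ell^+}\le C\eps^2,\qquad\text{with $C$ independent of $\eps$.}
\end{equation}

\subsection{The homological equation}

The following lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{l.lin}
The clamped lattice has the following properties.
\begin{itemize}
\item[i)] The norm $\|e^{tA}\|_{\ell^+\to\ell^-}$ tends to $0$ as $t\to\infty$. Its
integral over $\R$ is at most $C/\eps$, with $C$ independent of $\eps$.
\item[ii)] The operator
$G(\kappa):=\int_0^\infty e^{-i\kappa t}e^{tA}dt:\ell^+\to\ell^-$ is $C^1$ in
$(\kappa,\eps)$ when $|\kappa|$ is not a threshold. If $|\kappa|\notin B$, it is bounded
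on every $\ell^2_s$ and $\Im\sigma(F,\overline{G(\kappa)F})=0$.
\item[iii)] Let $\kappa\in\vs B$, with $|\kappa|$ not a threshold, and let $F$ be
localized. Then $-\vs\Im\sigma(F,\overline{G(\kappa)F})\ge0$, with equality only if
$G(\kappa)F$ is localized.
\item[iv)] For $\lambda\in(0,4d)\setminus4\Z$ there are solutions $\phi^\pm$ of
$D\phi=\lambda\phi$, even and odd under $k\mapsto\tilde k$, whose values at the exterior
neighbours of $0$ add up to $1$. In $\ell^-$ they are $C^1$ in $\lambda$ and uniformly
bounded.
\end{itemize}
\end{lemma}

For $\nu\in\R$ define
\begin{equation}\label{G}
(\Gc_\nu F)(\theta):=\int_0^\infty e^{-i\nu\tau}e^{\tau A}F(\theta-\omega\tau)\,d\tau .
\end{equation}
This is a right inverse of $\omega\partial_\theta+i\nu-A$, and it acts on the $j$-th
Fourier coefficient as $G(\nu+j\omega)$. By Lemma \ref{l.lin} i) and \eqref{M}, the norm
of $M\Gc_\nu$ on $C(\T;\ell^+)$ is $O(\eps)$, hence less than $1/2$.

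Let $f$ be a localized section of $\Nc$. The equation $F=f^e+M\Gc_\nu F$ has a unique
solution $F$. Conjugation by translations in $\theta$ shows that $F$ is smooth, and so it
is localized. The section $g$ of $\Nc$ defined by
\begin{equation}\label{out}
g^e=\Gc_\nu F,\qquad F=f^e+Mg^e ,
\end{equation}
solves $\Lc_\nu g=f$. We call it the \emph{outgoing solution}. Any localized solution in
$\Nc$ coincides with it, by the Duhamel formula and the decay in Lemma \ref{l.lin} i).

\begin{lemma}\label{l.hom}
\begin{itemize}
\item[i)] Assume that $\nu+\omega\Z$ does not meet $B\cup-B$. Then $g$ is localized and
depends smoothly on all the parameters. If in addition
$\nu\notin\{0,\pm\Omega\}+\omega\Z$, then $\Lc_\nu$ is invertible on localized periodic
functions, and its inverse is bounded on $C(\T;\ell^2_s)$ for $s\ge d+4$.
\item[ii)] Assume that $\nu+n\omega\in\vs B$ and that its modulus is not a threshold. Put
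\[
\Gamma:=-\langle\Im\sigma(f,\bar g)\rangle .
\]
Then $\vs\Gamma\ge0$, and $\Gamma=0$ only if $g$ is localized.
\end{itemize}
\end{lemma}

\begin{proof}
In case i),
\[
\Gc_\nu F=(1-e^{-i\nu T}e^{TA})^{-1}\int_0^Te^{-i\nu\tau}e^{\tau A}F(\cdot-\omega\tau)\,d\tau .
\]
The first factor is a matrix of functions of $D$ which are analytic near $[0,4d]$, so it
has an exponentially decaying kernel. Thus $\Gc_\nu$ is bounded on $C(\T;\ell^2_s)$ and
smooth in the parameters. Together with the invertibility on $\Tc$, this proves i).

For ii), write $g=(q,p)$. The core part of the equation is
$\Lc_\nu^cg^c=f^c+(0,\eps\mathsf C^{\mathsf T}q^e)$, where $\Lc^c_\nu$ is the core block of
$\Lc_\nu$. This block comes from a real quadratic Hamiltonian, so
$\langle\sigma(\Lc^c_\nu g^c,\bar g^c)\rangle$ is real. Hence
\[
\langle\Im\sigma(f^c,\bar g^c)\rangle
=\eps\langle\Im(\mathsf C^{\mathsf T}q^e\cdot\bar q^c)\rangle
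=\langle\Im\sigma(Mg^e,\bar g^e)\rangle .
\]
It follows that
\[
\Gamma=-\langle\Im\sigma(F,\bar g^e)\rangle
=-\sum_j\Im\sigma\big(F_j,\overline{G(\nu+j\omega)F_j}\big),
\]
where the $F_j$ are the Fourier coefficients of $F$. Only $j=n$ contributes, and the
claim follows from Lemma \ref{l.lin} ii), iii).
\end{proof}

\subsection{Proof of Theorem \ref{t.nf}}

Start from
$\Phi=\bb(\theta;\omega')+zv(\theta;\omega')+\bar z\bar v(\theta;\omega')$. We shall only add
terms $O(|z|^2)$, so the pull-back of $\sigma$ stays nondegenerate for small $z$. Let $X_h$
be the Hamiltonian field of $h=H\circ\Phi$ for this form. Then $d\Phi\,X_h$ is the
$\sigma$-orthogonal projection of $X_H$ on the tangent space, and $R$ is the complementary
projection. By the definition of $v$, we have $R=O(|z|^2)$ and
\begin{equation}\label{Xh}
X_h=\omega'\partial_\theta+i\Omega(\omega')(z\partial_z-\bar z\partial_{\bar z})+O(|z|^2).
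\end{equation}

Suppose that $R=\sum_{a+a'=j}z^a\bar z^{a'}f_{aa'}+O(|z|^{j+1})$, with $2\le j\le m$. The
$f_{aa'}$ are localized sections of $\Nc$. For $|a-a'|<m$ and $\omega'$ near $\omega$, the
minimality of $m$ and Lemma \ref{l.hom} i) give localized solutions of
$\Lc_{(a-a')\Omega}\,g_{aa'}=f_{aa'}$. Add $\sum z^a\bar z^{a'}g_{aa'}$ to $\Phi$. With the old
field $X_h$, the difference $X_H\circ\Phi-d\Phi\,X_h$ changes by
\[
-\sum z^a\bar z^{a'}\Lc_{(a-a')\Omega}\,g_{aa'}+O(|z|^{j+1}).
\]
The new $R$ is a projection of this difference, so the corresponding monomials disappear
from it. After the step $j=m$ only $z^m$ and $\bar z^m$ remain at the lowest order. This
is iii).

It remains to change the parametrization. At $z=0$ the pulled-back form equals
$c(\omega')\,d\theta\wedge d\omega'-i\,dz\wedge d\bar z$, with $c\neq0$. Define $I$ by
$dI=c\,d\omega'$. By the relative Darboux theorem, a change of variables of the form
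$\mathrm{id}+O(|z|^2)$ gives i). It preserves \eqref{Xh}, so the Taylor expansion of $h$ to
second order in $z$ depends only on $I$ and $J$.

Now perform the Birkhoff normalization of the terms of degrees $3,\dots,2m$ in $z$. Its
homological operators are $\omega(I)\partial_\theta+ij\Omega(I)$, with $|j|\le2m$. By
\eqref{nonres} they are invertible for $I$ near $I_0$, except on the constants when $j=0$.
This gives ii). These canonical transformations are again of the form
$\mathrm{id}+O(|z|^2)$, so i) and iii) are preserved.\qed

\medskip
From now on $f:=f(\cdot,I_0)$, $g$ is the outgoing solution of $\Lc_{m\Omega}g=f$, and $F$ and
$\Gamma$ are the corresponding quantities of \eqref{out} and Lemma \ref{l.hom}.

\begin{lemma}\label{l.sign}
If $(V,\eps)$ is regular, then $\vs\Gamma>0$.
\end{lemma}

\begin{proof}
Let $\Phi_j(\theta)$ be the Taylor coefficient of $z^j\bar z^0$ in $\Phi(\theta,I_0,z)$. Modulo
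multiples of $\bar z$ and terms $O(|z|^{2m})$, at $I=I_0$ one has
$X_h=\omega\partial_\theta+i\Omega z\partial_z$. Comparing coefficients in the definition of $R$,
and using the uniqueness in Lemma \ref{l.hom} i), we find by induction that $y_j$ is the
$q$-component of $\Phi_j$ for $j<m$, and that
\[
\Lc_{m\Omega}\Phi_m=(0,P_m)-f .
\]
If $\Gamma=0$, then $g$ is localized. The $q$-component of $\Phi_m+g$ is then a localized
solution of $L_my=P_m$, which contradicts regularity.
\end{proof}

\section{Dispersive estimates}\label{s.disp}

In this section $(V,\eps)$ is a fixed regular pair, and the constants may depend on it.

\subsection{Strichartz estimates}

For an exterior function $\xi$ on $[0,t]$ put
\[
Y:=\|\xi\|_{L^2\ell^-},\qquad
Z:=\|\xi\|_{L^\infty\ell^2}+\|\xi\|_{L^{r-1}\ell^{2(r-1)}} .
\]
The following lemma is also proved in Appendix \ref{app}.

\begin{lemma}\label{l.str}
If $\dot\xi=A\xi+E_1+E_2$, then, uniformly in $t$,
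\[
Y+Z\lesssim\|\xi(0)\|_{\ell^2}+\|E_1\|_{L^2\ell^+}+\|E_2\|_{L^1\ell^2}.
\]
If the right-hand side is finite on $[0,\infty)$, then $e^{-tA}\xi(t)$ converges in $\ell^2$.
\end{lemma}

\subsection{Modulation equations}

By the implicit function theorem, every $u$ near $\gamma$ can be written uniquely as
\[
u=\Phi(\zeta)+\eta,\qquad\zeta=(\theta,I,z),\qquad
\sigma(\eta,\partial_j\Phi(\zeta))=0 .
\]
Here $\partial_j$ runs over the derivatives in the four real coordinates, and $(\zeta,\eta)$
depends smoothly on $u$. Put $\xi:=\eta^e$. We consider a solution on an interval $[0,t]$ on
which
\begin{equation}\label{boot}
|z|\le\delta,\qquad|I-I_0|\le\delta,\qquad Z\le\delta ,
\end{equation}
with $\delta$ small. The implicit constants below do not depend on $\delta$ or $t$. The
orthogonality conditions give $\eta^c=K(\theta)\xi+O(\delta\|\xi\|_-)$. So the norms of $\eta$
and $\xi$ are equivalent.

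Put $w:=\dot\zeta-X_h(\zeta)$ and $\Ac_\zeta:=dX_H(\Phi(\zeta))$. The equations of motion become
\begin{equation}\label{eta}
\dot\eta=\Ac_\zeta\eta+R+N-d\Phi\,w,\qquad
|N_k|\lesssim|\Phi_k||\eta_k|^2+|\eta_k|^{r-1},
\end{equation}
where $N$ is the Taylor remainder of $X_H$. Differentiating the definition of $R$ gives
\[
\Ac_\zeta\partial_j\Phi=(d\partial_j\Phi)X_h+d\Phi\,\partial_jX_h+\partial_jR .
\]
Now differentiate the orthogonality conditions in time. Using this identity, the skewness of
$\Ac_\zeta$ with respect to $\sigma$, and $\sigma(R,\partial_j\Phi)=0$, we get
\[
\sigma(d\Phi\,w,\partial_j\Phi)
=\sigma(\partial_jR,\eta)+\sigma(N,\partial_j\Phi)+\sigma\big(\eta,(d\partial_j\Phi)w\big).
\]
Thus $w$ equals the Hamiltonian field of $\zeta\mapsto\sigma(R(\zeta),\eta)$, with $\eta$ frozen,
up to $O(\|\xi\|_-^2)$. By Theorem \ref{t.nf} it follows that
\begin{align}
|w|&\lesssim|z|^{m-1}\|\xi\|_-+\|\xi\|_-^2,\qquad
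|\dot I|\lesssim|z|^{2m}+\|\xi\|_-^2,\label{w}\\
\dot\theta&=\omega+O(\delta),\qquad
\dot z=i\Omega z+O(\delta|z|+|w|),\label{z}\\
\dot J&=-im\,\sigma(z^mf-\bar z^m\bar f,\eta)
+O\big(\delta(|z|^{2m}+\|\xi\|_-^2)\big).\label{J}
\end{align}
The exterior part of \eqref{eta} is
\begin{equation}\label{xi}
\dot\xi=A\xi+M(\theta)\xi+(z^mf^e(\theta)+\cc)+E_1+E_2 ,
\end{equation}
with $\|E_1\|_+\lesssim\delta(|z|^m+\|\xi\|_-)$ and
$\|E_2\|_{\ell^2}\lesssim\|\xi\|_{\ell^{2(r-1)}}^{r-1}$.

Put $a:=\|\xi(0)\|_{\ell^2}$ and $X:=\|z^m\|_{L^2(0,t)}$. By Lemma \ref{l.lin} i), \eqref{M} and
Young's inequality, the map
\begin{equation}\label{volt}
\xi\longmapsto\int_0^{\,\cdot}e^{(\cdot-s)A}M(\theta(s))\xi(s)\,ds
\quad\text{has norm at most $\tfrac12$ on $L^2\ell^-$,}
\end{equation}
whatever the function $\theta(s)$ is. So Lemma \ref{l.str} gives
$Y\lesssim a+X+\delta Y+Z^{r-1}$ and $Z\lesssim a+X+Y+Z^{r-1}$. For small $\delta$, using also
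\eqref{w}, we conclude that
\begin{equation}\label{YZ}
Y+Z\lesssim a+X,\qquad|I(t)-I(0)|\lesssim a^2+X^2 .
\end{equation}

\subsection{The Fermi golden rule}

We first show that the radiation near the core is close to
$\Xi:=z^mg^e(\theta)+\cc$

\begin{lemma}\label{l.out}
For every $\beta>0$ there is $C_\beta$ such that, for all sufficiently small $\delta$,
\[
\|\xi-\Xi\|_{L^2\ell^-}\le\beta X+C_\beta\Big(a+\sup_{[0,t]}|z|^m\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{G}, \eqref{out} and \eqref{xi}, at each time $s\le t$ one has
\[
\xi-\Xi=e^{sA}\xi(0)+\int_0^se^{(s-s')A}\big[M(\xi-\Xi)+E_1+E_2\big]ds'
+\Big(\int_0^\infty e^{\tau A}\rho_\tau(s)\,d\tau+\cc\Big),
\]
where
\[
\rho_\tau(s):=\mathbf 1_{\tau<s}\,z(s-\tau)^mF(\theta(s-\tau))
-z(s)^me^{-im\Omega\tau}F(\theta(s)-\omega\tau).
\]
The term with $M$ is absorbed by \eqref{volt}. By \eqref{YZ}, the terms with $\xi(0)$, $E_1$
and $E_2$ contribute $O(a+\delta X)$.

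For every $\tau$ we have $\|\rho_\tau\|_{L^2\ell^+}\lesssim X$. To get a better bound for
moderate $\tau$, fix $s>\tau$, put $s_0=s-\tau$, and consider
\[
s'\longmapsto z(s')^me^{-im\Omega(s'-s_0)}F\big(\theta(s')-\omega(s'-s_0)\big),
\qquad s_0\le s'\le s .
\]
The difference of its values at the endpoints is $\rho_\tau(s)$. By \eqref{w} and \eqref{z},
its derivative is $O(\delta(|z|^m+\|\xi\|_-))$ in $\ell^+$. Adding the contribution of
$s\le\tau$, we obtain
\[
\|\rho_\tau\|_{L^2\ell^+}\lesssim\tau\delta(X+Y)+\sqrt\tau\,\sup|z|^m .
\]
Use this bound for $\tau\le\tau_0$ and the previous one for $\tau>\tau_0$. Since
$\|e^{\tau A}\|_{\ell^+\to\ell^-}$ is integrable, the claim follows by choosing first $\tau_0$
large and then $\delta$ small.
\end{proof}

\begin{lemma}\label{l.fgr}
Put $J^*:=\sup_{[0,t]}J$. There is $C$ such that, for all sufficiently small $\delta$,
\begin{equation}\label{fgr}
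\big|J(t)-J(0)+2m\Gamma X^2\big|\le m|\Gamma|X^2+Ca^2+C\delta^2J^* .
\end{equation}
\end{lemma}

\begin{proof}
Write $\eta=z^mg+\bar z^m\bar g+\eta'$, so that
$\|\eta'\|_-\lesssim\|\xi-\Xi\|_-+\delta\|\xi\|_-$. The terms with $g$ contribute to \eqref{J}
the quantity
\[
2m|z|^{2m}\Im\sigma(f,\bar g)+\big(-im\,z^{2m}\sigma(f,g)+\cc\big).
\]
By the definition of $\Gamma$ and by \eqref{nonres}, there are smooth periodic solutions of
\[
\omega\partial_\theta\alpha_0=2m\big(\Im\sigma(f,\bar g)+\Gamma\big),\qquad
(\omega\partial_\theta+2im\Omega)\alpha_1=-im\,\sigma(f,g).
\]
Put $\Theta:=|z|^{2m}\alpha_0(\theta)+(z^{2m}\alpha_1(\theta)+\cc)$. Then \eqref{w}--\eqref{J} give
\[
\frac d{dt}(J-\Theta)=-2m\Gamma|z|^{2m}
+O\big(|z|^m\|\xi-\Xi\|_-+\delta(|z|^{2m}+\|\xi\|_-^2)\big).
\]
Integrate, and use \eqref{YZ} and Lemma \ref{l.out} with $\beta$ small compared with
$|\Gamma|$. Since $|\Theta|\lesssim|z|^{2m}\le\delta^2J^*$, we obtain \eqref{fgr}.
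\end{proof}

\subsection{Proof of Theorem \ref{t.main}}

Let $m_*>0$. Then $\Gamma>0$ by Lemma \ref{l.sign}. Initially
$|z|+|I-I_0|+a\lesssim\mu$. As long as \eqref{boot} holds, with $\delta$ small and fixed,
\eqref{fgr} gives $J^*+X^2\lesssim\mu^2$. Then \eqref{YZ} gives $Y+Z+|I-I_0|\lesssim\mu$. For
$\mu\ll\delta$ these bounds improve on \eqref{boot}. By continuity they hold for all $t\ge0$,
and this proves the stability.

The functions $|z|^m$ and $\|\xi\|_-$ are square integrable and Lipschitz, so they tend to zero.
Hence $\eta^c\to0$ and $w\to0$. By \eqref{w}, $I(t)$ has a limit $I_+$, and we put
$\omega_+=\omega(I_+)$. Then $\dot\theta\to\omega_+$. By \eqref{xi} and Lemma \ref{l.str},
$e^{-tA}\xi(t)$ has a limit $\xi_+$. Finally, $\|e^{tA}\xi_+\|_{\ell^\infty}$ is Lipschitz and
belongs to $L^{r-1}$, so it tends to zero. This proves i).

Let $m_*<0$, so that $\Gamma<0$. Take $u(0)=\Phi(0,I_0,z_0)$, with $|z_0|$ a small fixed multiple
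of $\mu$. Then $a=0$. As long as \eqref{boot} holds, \eqref{fgr} gives first
$J^*\lesssim J(0)+X^2$ and then, for $\delta$ small and fixed,
\begin{equation}\label{low}
J(t)\ge\tfrac12\big(J(0)+m|\Gamma|X^2\big).
\end{equation}
In particular $X\lesssim|z(t)|$. By \eqref{YZ}, there is $\delta_1>0$, independent of $z_0$, such
that \eqref{boot} cannot fail before $|z|$ reaches $\delta_1$.

The function $P:=J(0)+X^2$ satisfies $\dot P=J^m\gtrsim P^m$, by \eqref{low}. Therefore $|z|$
reaches $\delta_1$ at a time $t\lesssim J(0)^{1-m}$. Since $z$ is a smooth function of $u$ which
vanishes on $\gamma$, at that time $\dist_{\ell^2}(u,\gamma)\gtrsim\delta_1$. This proves
ii).\qed

\section{Genericity}\label{s.gen}

Let $\mathcal P$ be the set of the pairs $(V,\eps)$ for which $m_*$ exists and $|\kappa|$ is not a
threshold. It is open, and $m_*$ and $n$ are locally constant on it.

\subsection{The Fermi coefficient}

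Let $(V,\eps)\in\mathcal P$ and $\lambda:=(\kappa^2-1)/\eps$. Put
$\psi^0:=e^{in\theta}(\phi,i\kappa\phi)$, where $\phi$ is one of the two functions of Lemma
\ref{l.lin} iv). Then $(\omega\partial_\theta+im\Omega-A)\psi^0=0$. Recall that $\Rc v=\pm v$, and
choose the parity of $\phi$ so that $\Rc\psi^0=(\pm1)^m\psi^0$.

Consider the section of $\Nc$ whose exterior part is $(1-\Gc_{m\Omega}M)^{-1}\psi^0$, and let $\psi$
be its $q$-component. Then
\[
L_m\psi=0,\qquad\Rc\psi=(\pm1)^m\psi,\qquad
\psi=e^{in\theta}\phi+O(\eps)\quad\text{in }\ell^- ,
\]
where $\phi$ is extended by zero on the core. The last estimate is uniform in $V$ and $\lambda$.
Define
\[
\Fc(V,\eps):=\Big\langle\sum_k(P_m)_k\,\bar\psi_k\Big\rangle .
\]
Since $L_m$ is formally self-adjoint, \emph{$(V,\eps)$ is regular whenever $\Fc\ne0$.}

The function $\Fc$ is $C^1$ on $\mathcal P$. Indeed, the derivatives of $G(\kappa')$ in $\kappa'$ and
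$\eps$ are $O(|\kappa'|^{-2})$ for large $|\kappa'|$. Summing over Fourier modes and using Lemma
\ref{l.lin} ii), we see that $\Gc_{m\Omega}$ is $C^1$ in the parameters, as an operator from
$C(\T;\ell^+)$ to $C(\T;\ell^-)$. All the other ingredients are smooth or, in the case of $\phi$,
of class $C^1$.

\begin{lemma}\label{l.psi}
If $\eps_*$ is small enough, then $\psi_0(0)\ne0$ on $\mathcal P$.
\end{lemma}

\begin{proof}
The functions $x(t)=b_0(\omega t)$ and $y(t)=e^{im\Omega t}\psi_0(\omega t)$ satisfy $y=O(\eps)$ and
\[
\ddot y+U''(x)y=\eps e^{i\kappa t}+O(\eps^2),\qquad
\dddot x+U''(x)\dot x=O(\eps).
\]
Here we used the normalization of $\phi$. So the Wronskian $\mathsf w=\dot x\dot y-\ddot xy$
satisfies $\dot{\mathsf w}=\eps\dot xe^{i\kappa t}+O(\eps^2)$. Moreover
$\mathsf w(T)=e^{i\kappa T}\mathsf w(0)$, $\dot x(0)=0$ and $\kappa=\vs+O(\eps)$. Hence
\[
(1-e^{i\kappa T})\,\ddot x(0)\,\psi_0(0)=\eps\int_0^T\dot q_*e^{i\vs t}dt+O(\eps^2).
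\]
The right-hand side is nonzero by \eqref{hyp}.
\end{proof}

\begin{lemma}\label{l.sub}
At each point of $\mathcal P$ there is a direction $W$, in the space of potentials, such that
$\partial_W\Fc\neq0$.
\end{lemma}

\begin{proof}
Let $|W|_j$ be the $C^j$ norm of $W$ on the smallest interval containing all the values
$b_k(\theta)$. This interval contains $0$. For $i=1,2$ we have
$|W^{(i)}(b_k)|\le|b_k|\,|W|_3$. So the derivatives along $W$ of $b$, $\Omega$, $v$, $M$ and $\psi$
are $O(|W|_3)$, in the spaces in which these objects were constructed.

The source $P_j$ is a sum of terms $V^{(i)}(b)$, $3\le i\le j+1$, multiplied by products of
$y_1,\dots,y_{j-1}$. By Lemma \ref{l.hom} i) and induction, $\partial_Wy_j=O(|W|_m)$ in
$C(\T;\ell^+)$ for $j<m$. The only term of $P_m$ containing $V^{(m+1)}$ is
$-V^{(m+1)}(b)y_1^m/m!$. Therefore
\begin{equation}\label{dF}
\partial_W\Fc=-\frac1{m!}\sum_k\big\langle W^{(m+1)}(b_k)\,(y_1)_k^m\,\bar\psi_k\big\rangle
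+O(|W|_m).
\end{equation}

Let $q_+:=b_0(0)>0$. This is the unique maximum of $b_0$, and it is nondegenerate. Choose
\[
W(q)=q^re^{N(q-q_+)},\qquad N\to\infty .
\]
Then $|W|_m=O(N^m)$. The exterior sites give an exponentially small contribution to the sum in
\eqref{dF}, because there $b_k\le q_+/2$. The two core sites give equal contributions, because $b$
and $y_1^m\bar\psi$ are fixed by $\Rc$. By Laplace's method,
\[
\partial_W\Fc=-c\,N^{m+1/2}\,(y_1)_0(0)^m\,\overline{\psi_0(0)}+o(N^{m+1/2}),\qquad c>0 .
\]
This is nonzero for large $N$, by Section \ref{ss.lin} and Lemma \ref{l.psi}.
\end{proof}

\subsection{Proof of Theorem \ref{t.gen}}

For fixed $V$, the frequency $\Omega$ is analytic in $\eps>0$ and is asymptotic to a nonzero
multiple of $\sqrt\eps$. So $\Omega$ is not constant, and neither is any of the functions
$j\Omega-\sqrt{1+4i\eps}$ with $j\neq0$. For all but countably many $\eps$, therefore, the ratio
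$\Omega/\omega$ is irrational and no multiple of $\Omega$ is a threshold modulo $\omega$. For these
$\eps$ one has $(V,\eps)\in\mathcal P$.

Let $\mathsf I$ be a compact interval with rational endpoints. The set of the $V$ with
$\{V\}\times\mathsf I\subset\mathcal P$ is open. Let $\mathcal Z_{\mathsf I}$ be its relatively closed
subset where $\Fc(V,\cdot)$ and $\partial_\eps\Fc(V,\cdot)$ have a common zero in $\mathsf I$. We
claim that $\mathcal Z_{\mathsf I}$ is nowhere dense.

By Lemma \ref{l.sub}, near any point of $\mathcal P$ there are $W$ and $c\in\C$ with
$\Re(c\,\partial_W\Fc)\ne0$. On each nearby line $V'+sW$, the equation $\Re(c\Fc)=0$ defines $s$ as a
$C^1$ function of $\eps$. A common zero can occur only when $s$ is a critical value of this
function, and by Sard's theorem these values form a null set. Covering $\mathsf I$ by finitely many
such neighbourhoods proves the claim. If $V$ lies in none of the sets $\mathcal Z_{\mathsf I}$, the
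zeros of $\Fc(V,\cdot)$ are isolated, hence countable. This proves i).

To prove ii), let $x_\pm\in(0,\omega)$ be the representatives of $\pm1$ modulo $\omega$. They are
distinct by \eqref{hyp}. For an integer $j>0$, the condition $j|\Omega|\in\pm B+\omega\Z$ means that
$\pm j\sgn\Omega$ is resonant. So it suffices to show that either sign can be the first to occur.

Fix one sign, let $x$ be the corresponding point $x_\pm$, and let $x'$ be the other one. For every
large $j$, the intermediate value theorem gives $\eps_j$, of order $j^{-2}$, such that
\[
j|\Omega(\eps_j)|=x\pm(\sqrt{1+2\eps_j}-1).
\]
This is a resonance with the chosen sign, and it is not at a threshold. We have
$|\Omega|=x/j+O(j^{-3})$, while the band has width $O(j^{-2})$. So a smaller multiple of $|\Omega|$
can be resonant only if $x'<x$ and $\dist(jx'/x,\Z)=O(1/j)$. In that case $0<x'/x<1$, and the last
condition fails for infinitely many $j$. For these $j$ one has $|m_*|=j$, with the desired sign, at
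$\eps_j$ and hence on an open interval around it.\qed

\appendix
\section{Technical lemmas on the harmonic lattice}\label{app}

Let $R_0(\lambda)$ and $R_D(\lambda)$ be the boundary values, from the upper half plane, of the
resolvents of $-\Delta$ and $D$. Exterior sequences are extended by zero on the core, and
$(\cdot,\cdot)$ is the Hermitian product. With $\delta^\pm:=\delta_0\pm\delta_{e_1}$, the reflection
symmetry gives
\begin{equation}\label{RD}
R_D=R_0-\sum_\pm\frac{R_0\delta^\pm\,(\delta^\pm,R_0\,\cdot\,)}{(\delta^\pm,R_0\delta^\pm)} .
\end{equation}
The denominators do not vanish. For $0<\lambda<4d$ their imaginary part is the spectral density of
$\delta^\pm$, which is positive. For the other real $\lambda$ the form of $R_0$ is definite. (If $d=1$
we exclude $\lambda=0,4$.) By the coarea formula, the spectral density of $-\Delta$ is smooth off
$4\Z$, and the first two derivatives of its kernel are $O((1+|k-l|)^2)$. So $R_0$ and $R_D$ are $C^1$
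there, as operators from $\ell^+$ to $\ell^-$.

We shall use that the kernel of $e^{it\Delta}$ has modulus $\prod_j|J_{k_j-l_j}(2t)|$, together with
the following standard consequence of van der Corput's lemma \cite{Ste93}:
\begin{equation}\label{bes}
|J_j(t)|\lesssim\min\big(1,|t^2-j^2|^{-1/4}\big),\qquad j\in\Z .
\end{equation}

\begin{proof}[Proof of Lemma \ref{l.lin}]
i) Let $\mathcal H$ be the space of Hilbert--Schmidt operators from $\ell^+$ to $\ell^-$, and let
$\varrho:=\pi^{-1}\Im R_D$ be the spectral density of $D$. It is supported in $[0,4d]$. We claim that
$\varrho\in H^{3/4}(\R;\mathcal H)$.

If $d=1$, the exterior consists of two half lines. On each of them, with $\lambda=2-2\cos\chi$,
\[
\varrho(j,k)=\frac{\sin\chi}\pi\cdot\frac{\sin j\chi}{\sin\chi}\cdot\frac{\sin k\chi}{\sin\chi},
\qquad j,k\ge1 .
\]
The first factor is a multiple of $\sqrt{\lambda(4-\lambda)}$. Extended by zero, it belongs to
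$H^{3/4}$. The other two are polynomials in $\lambda$, with $C^1[0,4]$ norms $O(j^3)$ and $O(k^3)$.
This proves the claim.

If $d\ge3$, then \eqref{bes} gives $\|e^{it\Delta}\|_{\mathcal H}\lesssim(1+|t|)^{-3/2}$. By Plancherel's
theorem, $R_0\in H^{3/4}(\R;\mathcal H)$. Locally, $H^{3/4}$ is stable under products and under
inversion of nonvanishing functions. So the claim follows from \eqref{RD}.

The entries of $e^{tA}$ are combinations of the operators $a(\sqrt{1+\eps D})e^{\pm it\sqrt{1+\eps D}}$,
with $a(x)=1$, $x$ or $1/x$. Change the spectral variable by $\sqrt{1+\eps\lambda}=1+\eps x$, that is,
$\lambda=2x+\eps x^2$. Each of these operators takes the form
$e^{\pm it}\int e^{\pm i\eps tx}\varrho_\eps(x)\,dx$, where $\varrho_\eps$ is compactly supported and is
bounded in $H^{3/4}(\R;\mathcal H)$ uniformly in $\eps$. By the Cauchy--Schwarz inequality, the Fourier
transform of $\varrho_\eps$ is bounded in $L^1(\R;\mathcal H)$. It tends to zero at infinity by the
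Riemann--Lebesgue lemma. This proves i).

ii) and iii). Let $F=(F_q,F_p)$, $y:=F_p+i\kappa F_q$ and $\lambda=(\kappa^2-1)/\eps$. Then
$G(\kappa)F=(q,i\kappa q-F_q)$, where
\[
q=\eps^{-1}(D-\lambda+i0\sgn\kappa)^{-1}y .
\]
This gives the $C^1$ dependence. For $\lambda\notin[0,4d]$ the resolvent has an exponentially decaying
kernel, so it is bounded on every $\ell^2_s$. Moreover
$\sigma(F,\overline{G(\kappa)F})=-y\cdot\bar q-|F_q|^2$, and hence
\[
-\Im\sigma(F,\overline{G(\kappa)F})=\frac\pi\eps\,\sgn\kappa\;(y,\varrho(\lambda)y).
\]
Suppose that this vanishes at some $\lambda\in(0,4d)\setminus4\Z$. By \eqref{RD}, $\eps q$ is obtained by
applying a boundary value of the free resolvent to a localized sequence $\tilde y$, which differs from
$y$ only on the core. Since $q=0$ on the core, $\Im(\tilde y,q)=\Im(y,q)=0$. So the Fourier transform of
$\tilde y$ vanishes on the set where the symbol of $-\Delta$ equals $\lambda$. This is a regular level
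set. The quotient by the symbol minus $\lambda$ is therefore smooth, and $q$ is localized.

iv) If $d=1$, take $\sin(j\chi)/\sin\chi$ on the left half line, where $j$ is the distance from the
core, and extend it by parity. It is bounded by $j$.

If $d\ge3$, write $\lambda=2d(1-\cos\chi)$ and put
\[
e^+_k=\frac{\cos\chi(k_1-\frac12)}{\cos(\chi/2)}\,e^{i\chi(k_2+\dots+k_d)},\qquad
e^-_k=-\frac{\sin\chi(k_1-\frac12)}{\sin(\chi/2)}\,e^{i\chi(k_2+\dots+k_d)} .
\]
These solve $-\Delta e^\pm=\lambda e^\pm$, equal $\delta^\pm$ on the core, and are bounded by $|2k_1-1|$.
The sequence
\[
\phi^\pm:=\tfrac12(\delta^\pm,R_0\delta^\pm)\,e^\pm-R_0\delta^\pm
\]
vanishes on the core and satisfies $(-\Delta-\lambda)\phi^\pm=-\delta^\pm$. At the site $0$ this equation
is the required normalization. The uniform bound follows from that of $R_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l.str}]
We first show that the group $e^{it\sqrt{1-\eps\Delta}}$ on the whole lattice has norm
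$O((1+|t|)^{-\alpha})$ from $\ell^1$ to $\ell^\infty$, with $\alpha=1/3$ if $d=1$ and $\alpha=1$ if $d\ge3$.
Here $\eps$ is fixed. For $d=1$ this follows from van der Corput's lemma, as in \cite{SK05}, because the
second and third derivatives of the dispersion relation have no common zero.

Let $d\ge3$ and $t\ge1$. (For $\eps=1$ and $d=3,4$, sharper bounds are proved in \cite{CI21}.) Take a smooth
cutoff $\chi$, supported in a bounded subset of $(-1/2,\infty)$ and equal to $1$ on $[0,4d]$. Then
\[
e^{it\sqrt{1-\eps\Delta}}=\int k_t(s)e^{-is\Delta}ds,\qquad
k_t(s)=\frac1{2\pi}\int\chi(\lambda)e^{it\sqrt{1+\eps\lambda}-is\lambda}d\lambda .
\]
By stationary phase, $|k_t|\lesssim t^{-1/2}$. Outside an interval $[ct,Ct]$ one has
$|k_t(s)|\lesssim(t+|s|)^{-2}$. By \eqref{bes}, $\int_{ct}^{Ct}|J_j(2s)|^3ds\lesssim t^{-1/2}$ uniformly in
$j$. H\"older's inequality, applied to three of the Bessel factors, now bounds the kernel by $O(t^{-1})$.

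By \cite[Theorem 1.2]{KT98}, a unitary group with this decay maps $\ell^2$ into $L^p\ell^{p_1}$ whenever $p>2$
and $1/p+\alpha/p_1\le\alpha/2$. The pair $(r-1,2(r-1))$ satisfies this condition.

The proof of Lemma \ref{l.lin} i) and the $TT^*$ argument show that $e^{tA}$ maps $\ell^2$ into $L^2\ell^-$.
By duality, $E\mapsto\int e^{-sA}E(s)\,ds$ maps $L^2\ell^+$ into $\ell^2$. For $d\ge3$ the same is true for the
flow of the whole lattice. We also use the Christ--Kiselev lemma \cite{CK01}: an integral operator bounded from
$L^2$ to $L^p$, with $p>2$, remains bounded when its kernel is restricted to $s<t$.

We deduce that $e^{tA}$ maps $\ell^2$ into $L^{r-1}\ell^{2(r-1)}$. For $d=1$ it suffices to reflect oddly each half
line. For $d\ge3$, the function $e^{tA}\xi$, extended by zero, solves the equation of the whole lattice with a
force supported on the core. The $L^2$ norm of this force is $O(\|\xi\|_{\ell^2})$, so the estimates just stated
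apply.

In the Duhamel formula, the term with $E_2$ is now estimated by Minkowski's inequality. The term with $E_1$ is
estimated by Young's inequality in $L^2\ell^-$, by the dual estimate in $L^\infty\ell^2$, and by the
Christ--Kiselev lemma in the remaining norm. The dual estimate also shows that $e^{-tA}\xi(t)$ satisfies the Cauchy
criterion.
\end{proof}

\end{document}
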